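# Loss and recovery of Gibbsianness under spin-flip dynamics: a proof without expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of Ising spins is started in a Gibbs measure $\nu$ and run under a finite-range spin-flip dynamics. We give a new proof of the theorem of van Enter, Fernández, den Hollander and Redig on its law $\nu_t$ at time $t$:

(1) The Gibbs property always survives for a short time.

(2) It survives forever when the initial measure and the dynamics are both at high or infinite temperature.

(3) Under such a dynamics, the low-temperature Ising model in zero field loses it for all large times.

(4) In a small positive field, it is lost on a time interval and later recovered.

The proof uses no cluster expansion, no Pirogov–Sinai theorem and no result on random fields. It extends (4) from $d\ge3$ to $d\ge2$, and for independent spin flips it gives the exact time of recovery.

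## 1 Introduction

A magnet that is suddenly heated relaxes quickly to its new equilibrium, and it is tempting to describe the states along the way by an effective interaction. Van Enter, Fernández, den Hollander and Redig [EFHR] discovered that this can be impossible. As with the renormalization-group pathologies of [EFS], conditioning on a suitable configuration at time $t$ creates a phase transition among the spins at time $0$.

Their proof rests on three substantial tools. Small times are handled by Girsanov's formula and a cluster expansion, a method extended in [LR]. (For independent flips Dobrushin's criterion suffices; see also [KO].) Interacting dynamics at later times require the space-time cluster expansion of [MN]. The loss of Gibbsianness is derived from Pirogov–Sinai theory and, in a non-zero field, from its extension to random fields. This last step forces $d\geq3$, and for interacting dynamics it is only sketched. The short argument of [DZ] for the random-field Ising model uses a symmetric field distribution, which is not available here. We know of no later proof that avoids these tools; see [ERV] for a survey and [BKS] for recent references.

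We prove the following, under the hypotheses of the theorems in Sections 4–6 of [EFHR] or weaker ones.

1. For any finite-range initial interaction and dynamics, $\nu_t$ is Gibbs for small $t$ (Theorem 4.1).
2. For a high-temperature initial measure and independent or weakly interacting flips, $\nu_t$ is Gibbs for all $t$ (Theorems 5.1 and 6.2).
3. For the low-temperature Ising plus phase in zero field, and independent or symmetric weakly interacting flips, $\nu_t$ is non-Gibbs for all large $t$ (Theorems 5.2 and 6.3).
4. In any positive field, $\nu_t$ is Gibbs for all large $t$. If the field is small, it is non-Gibbs on an earlier interval (Theorems 5.2 and 6.3).

Two observations replace the three tools. First, the logarithm of the law of the process satisfies a closed differential equation, and an a priori bound on its Fourier coefficients does the work of both cluster expansions. Second, a bad configuration can be built one site at a time, each spin being chosen to push the ratio of the plus and minus partition functions back towards $1$. For independent flips, the FKG inequality turns this balance directly into a Peierls bound.

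Sections 2 and 3 contain notation and elementary facts. Section 4 treats small times. Section 5 treats independent flips, where all the transitions already occur. Section 6 extends the results to interacting flips.

## 2 Notations and definitions

### 2.1 Configuration space and dynamics

Let $\Omega=\{-1,+1\}^{\mathbb Z^d}$. We write $\sigma^x$ and $\sigma^S$ for $\sigma$ flipped at $x$ and on $S$, and put
$$\nabla_xf(\sigma)=f(\sigma^x)-f(\sigma),\qquad \chi_A(\sigma)=\prod_{x\in A}\sigma_x .$$
Distances are graph distances, and $\partial D$ is the set of edges joining $D$ to $D^c$.

The flip rates $c_x(\sigma)$ are positive, translation invariant and of range $R$. The generator is $L=\sum_xc_x\nabla_x$, the semigroup is $S(t)$, and $\nu_t=\nu S(t)$. The dynamics in large cubes or on large tori converge to $S(t)$ [Li, Chapter I]. Reversibility is not needed. Constants $C$ depend only on $d$ and $R$.

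### 2.2 Interactions and Gibbs measures

An interaction $\Phi=(\Phi_X)$ has Boltzmann weight $\exp\sum_X\Phi_X$. A measure is *Gibbs* if it satisfies the DLR equations for some $\Phi$ with $\sum_{X\ni x}\sup|\Phi_X|<\infty$ for all $x$. We put
$$\|\Phi\|=\sup_x\sum_{X\ni x}e^{2\operatorname{diam}X}\sup|\Phi_X| .$$

The initial measure $\nu$ is always Gibbs for a translation-invariant finite-range $\Phi$. It has *high or infinite temperature* if
$$\sup_x\sum_{X\ni x}(|X|-1)(\max\Phi_X-\min\Phi_X)<2. \tag{2.1}$$
The Ising model with fields $(f_x)$ has weight $\exp(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+\sum_xf_x\sigma_x)$. Its plus phase for $f\equiv h\ge0$ is denoted by $\nu_{\beta,h}$.

### 2.3 Classical results

We use the following facts [Ge, FV, GHM].

* **Kozlov–Sullivan** [Ko, Su]. Let $\mu^x$ be the image of $\mu$ under the flip at $x$. Then $\mu$ is Gibbs if and only if every $d\mu^x/d\mu$ has a continuous version. It is Gibbs for $\Phi$ if and only if $d\mu^x/d\mu=\exp\sum_X\nabla_x\Phi_X$ for all $x$.
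* **Dobrushin.** Condition (2.1) implies uniqueness of the Gibbs measure.
* **FKG–Holley.** Let $\mu,\mu'$ be strictly positive measures on finitely many spins. If $\mu(\sigma_x=+\mid\xi)\le\mu'(\sigma_x=+\mid\xi')$ for all $x$ and all $\xi\le\xi'$ off $x$, then $\mu'$ dominates $\mu$. In particular, Ising measures increase with the fields and the boundary condition.
* **GHS.** With plus boundary condition and non-negative fields, the Ising covariances $\operatorname{Cov}(\sigma_x,\sigma_y)\ge0$ are non-increasing in each field.
* **Lee–Yang.** The Ising model in a constant non-zero field has a unique Gibbs measure. This persists when finitely many fields are changed.

Two further textbook results, each used once, are stated in Section 6.4.

## 3 General facts

### 3.1 Criteria for Gibbsianness

The *two-layer law* is the joint law of the configurations $\sigma$ at time $0$ and $\eta$ at time $t$. When it is Gibbs, freezing $\eta$ in its interaction defines the *constrained system* for $\sigma$. This viewpoint and the next lemma are those of [EFHR] and [FP].

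**Lemma 3.1.**

(a) *If $\mu_n\to\mu$ weakly, and the $d\mu_n^x/d\mu_n$ are continuous and converge uniformly, then their limit is $d\mu^x/d\mu$.*

(b) *If the two-layer law is Gibbs, and the constrained system has a unique Gibbs measure $P^\eta$ for every $\eta$, then $\nu_t$ is Gibbs.*

*Proof.* (a) Pass to the limit in $\int f(\sigma^x)\,d\mu_n=\int f\,(d\mu_n^x/d\mu_n)\,d\mu_n$.

(b) The law of $\sigma$ given $\eta$ almost surely satisfies the constrained DLR equations, so it is $P^\eta$. These equations pass to limits in $\eta$, so uniqueness makes $\eta\mapsto P^\eta$ weakly continuous. Let $g_x$ be the continuous density for flipping $\eta_x$ in the two-layer law. Then $d\nu_t^x/d\nu_t=\int g_x(\sigma,\eta)P^\eta(d\sigma)$ is continuous. ∎

### 3.2 Droplets

Let $d\ge2$. Call a finite set *solid* if its complement is connected. If $\sigma=+$ outside a solid set $V$, remove the infinite connected component of plus sites, and call the components of the remainder *droplets*. They are solid, mutually non-adjacent subsets of $V$, and they cover the minus sites. Every boundary edge of a droplet has spin $-$ inside and $+$ outside. For minus boundary conditions the signs are reversed.

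The *Peierls bound* is the statement that, for distinct $D_1,\dots,D_k$,
$$P(D_1,\dots,D_k\text{ are droplets})\le\prod_ie^{-\beta|\partial D_i|}. \tag{3.1}$$
We recall two parts of the classical Peierls argument. At most $C^n$ connected solid sets $D\ni0$ have $|\partial D|=n$, and they have diameter at most $n$. For large $\beta$, droplets are also well defined and finite in the zero-field plus and minus phases, and satisfy (3.1) there.

### 3.3 Sparse families

A random family $\mathcal X$ of finite sets is *$\varepsilon$-sparse* if, for distinct $X_i$,
$$P(X_1,\dots,X_k\in\mathcal X)\le\prod_iq(X_i),\qquad\text{where}\quad \sup_x\sum_{X\ni x}e^{2\operatorname{diam}X}q(X)\le\varepsilon .$$
For a union of independent families, the functions $q$ add. Droplets obeying (3.1) are $\varepsilon$-sparse with $\varepsilon\to0$ as $\beta\to\infty$.

The *cluster* $\mathcal C_x$ is the union of all chains $X_1,X_2,\dots$ in $\mathcal X$ with $x\in X_1$ and $\operatorname{dist}(X_i,X_{i+1})\le1$. It is empty if $x$ is not covered.

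**Lemma 3.2.** *For small $\varepsilon$, $\;E\sum_{y\in\mathcal C_x}e^{|y-x|}\le C\varepsilon$.*

*Proof.* Sum $|X_k|\prod_{i\le k}q(X_i)e^{1+\operatorname{diam}X_i}$ over chains of $k$ distinct sets, starting with the last set. At most $Ce^{\operatorname{diam}X}$ sites lie within distance $1$ of $X$, so the result is at most $(C\varepsilon)^k$. Now sum over $k\ge1$. ∎

## 4 Gibbsianness for small times

**Theorem 4.1.** *There is a $t_0>0$, depending only on $d$, $\Phi$, $R$ and an upper bound for the rates, such that $\nu_t$ is Gibbs for $0\le t\le t_0$.*

The proof is a Cauchy–Kovalevskaya estimate. Using a differential equation for the effective interaction in place of an expansion is an idea of Brydges and Kennedy [BK]. Taking the time supremum inside the norm is a device from [CL].

*Proof.* Fix a cube $\Lambda$ and set $c_x=0$ for $x\notin\Lambda$. Let $e^{u_t}$ solve the forward equation with $u_0=\sum_{X\cap\Lambda\ne\emptyset}\Phi_X$. Then $u_t$ depends on a fixed finite set of spins, and
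$$\partial_tu=\sum_xF_x,\qquad F_x(\eta)=c_x(\eta^x)e^{\nabla_xu(\eta)}-c_x(\eta). \tag{4.1}$$
By the DLR equations for $\nu$, the evolved measure has flip density $e^{\nabla_xu_t}$ at $x\in\Lambda$.

Write $g[A]$ for the coefficient of $\chi_A$ in a function $g$. Let $\omega_t(A)=e^{(1-Mt)|A|}$, with $M$ to be chosen, and let $T\le1/M$. For any family $F=(F_x)$ of time-dependent functions, put
$$\bar F(A)=\sup_{x,\;t\le T}\omega_t(A)\,\big|F_x[A+x]\big|,\qquad \|F\|_*=\sum_Ae^{3\operatorname{diam}(A\cup\{0\})}\bar F(A). \tag{4.2}$$
Since $\chi_A\chi_B=\chi_{A\triangle B}$, this norm is submultiplicative for the product $(FF')_x=F_xF'_x$.

The coefficient of $\sum_xF_x$ at any translate of $A$ is at most $F^\sharp(A)/\omega_t(A)$ in absolute value, where $F^\sharp(A)=\sum_y\bar F(A-y)$. Exactly $|A|$ translations move $A$ onto a set containing $0$. Hence
$$\sum_{A\ni0}e^{3\operatorname{diam}A}\,\frac{F^\sharp(A)}{|A|}\le\|F\|_* . \tag{4.3}$$

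Integrating (4.1) gives, for $A\neq\emptyset$ and all $z$,
$$\omega_t(A)\big|u_t[A+z]\big|\le e^{|A|}\big|u_0[A+z]\big|+F^\sharp(A)\int_0^te^{-M|A|(t-t')}dt',$$
and the integral is at most $1/(M|A|)$. Let $b$ bound the norms of the families $\nabla_xu_0$, $c_x(\eta)$ and $c_x(\eta^x)$, uniformly in $\Lambda$ and $M$. Since $\nabla_xu=-2\sum_{A\ni x}u[A]\chi_A$, (4.3) yields
$$\|\nabla u\|_*\le b+\frac2M\|F\|_*\le b+\frac{2b}M\big(e^{\|\nabla u\|_*}+1\big).$$

Take $M=4b(e^{b+1}+1)$. The left side is continuous in $T$, is at most $b$ at $T=0$, and cannot equal $b+1$. So it stays below $b+1$ up to $t_0=1/M$. The functions $\nabla_xu_t$ are therefore bounded and equicontinuous, uniformly in $\Lambda$. Let $\Lambda\uparrow\mathbb Z^d$, and apply the Arzelà–Ascoli theorem and Lemma 3.1(a). ∎

## 5 Infinite-temperature dynamics

### 5.1 Set-up

Here $c_x$ depends only on $\sigma_x$, and a bias is allowed. The spins evolve independently with a kernel $p_t$. For $t>0$ the two-layer law is Gibbs, with the terms $\log p_t(\sigma_x,\eta_x)$ added to $\Phi$. So the constrained system is the initial one with extra fields
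$$k_t(\eta_x)=\tfrac12\log\frac{p_t(+,\eta_x)}{p_t(-,\eta_x)} .$$
As $t$ grows, $k_t(+)$ decreases from $+\infty$ to $0$ and $k_t(-)$ increases from $-\infty$ to $0$. For $c\equiv1$ we have $k_t(\pm)=\pm K_t$, where
$$\tanh K_t=e^{-2t}.$$

### 5.2 High-temperature initial measure

**Theorem 5.1.** *If $\Phi$ satisfies (2.1), then $\nu_t$ is Gibbs for all $t$.*

*Proof* (as in [EFHR]). Fields do not enter (2.1), so Lemma 3.1(b) applies. ∎

### 5.3 Low-temperature initial measure

Let $\nu=\nu_{\beta,h}$. The constrained system is the Ising model with field $f_x=f_\pm$ where $\eta_x=\pm$, with
$$f_\pm=f_\pm(t)=h+k_t(\pm).$$

**Theorem 5.2.** *Let $d\ge2$ and $\beta\ge\beta_0(d)$.*

(a) *If $f_->0$, then $\nu_t$ is Gibbs.*

(b) *If $-\beta/5\le f_-<0<f_+\le\beta/5$, then $\nu_t$ is not Gibbs.*

*Together with Theorem 4.1, this gives:*

1. *$\nu_t$ is Gibbs for small $t$.*
2. *If $h>0$, then $\nu_t$ is Gibbs for all $t>t_1$, where $f_-(t_1)=0$.*
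3. *If $h=0$, then $\nu_t$ is non-Gibbs for all large $t$.*
4. *If $h>0$ and $f_+(t_1)<\beta/5$, then $\nu_t$ is non-Gibbs on a non-empty interval $[t_3,t_1)$.*

For unbiased flips the condition in item 4 reads $h<\beta/10$. For any given $h$ and bias, it holds once $\beta$ is large.

The heart of the proof is the following proposition. For finite $V$ and $s=\pm$, let
$$Z^s(V)=\sum_{\sigma=s\text{ off }V}\exp\Big(-2\beta N(\sigma)+\sum_{x\in V}f_x\sigma_x\Big), \tag{5.1}$$
where $N(\sigma)$ counts the edges with unequal spins. Let $P^s_V$ be the corresponding probability measure.

**Proposition 5.3.** *Under the assumptions of (b), every cube $\Lambda$ carries a field $f\in\{f_-,f_+\}^\Lambda$ for which both $P_\Lambda^+$ and $P_\Lambda^-$ satisfy the Peierls bound.*

*Proof.* Order the sites lexicographically, and put $V_x=\{y\in V:y\le x\}$. For $x\in V$ let
$$a^s(x,V)=\log\frac{Z^s(V)}{Z^s(V\setminus x)}=sf_x-\log P^s_V(\sigma_x=s). \tag{5.2}$$
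Write $a_x^s=a^s(x,\Lambda_x)$ and $a^s(V)=\sum_{x\in V}a^s_x$. By FKG, (5.2) increases with $V$. Therefore, for $V\subset\Lambda$,
$$\log Z^s(V)=\sum_{x\in V}a^s(x,V_x)\le a^s(V),\qquad\text{with equality if }V=\Lambda_y. \tag{5.3}$$
This is Shapley's inequality for supermodular set functions [Sh].

Define the *imbalance*
$$I_x=\log\frac{Z^+(\Lambda_x)}{Z^-(\Lambda_x)}=\sum_{y\in\Lambda_x}(a_y^+-a_y^-).$$
It depends only on the fields in $\Lambda_x$. A set $D\subset\Lambda_x$ consists of at most $|\partial D|/2$ segments in the last coordinate direction, and each segment is an interval for the order. Hence
$$|a^+(D)-a^-(D)|\le|\partial D|\,\max_{y\le x}|I_y| . \tag{5.4}$$

*Step 1: if $|I_y|\le\beta$ for all $y\le x$, then $P^\pm_{\Lambda_x}$ satisfy the Peierls bound.*

Let $D$ be the union of the prescribed droplets. Cutting along $\partial D$ and using (5.3) and (5.4), we bound their probability under $P^+_{\Lambda_x}$ by
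$$e^{-2\beta|\partial D|}\,\frac{Z^+(\Lambda_x\setminus D)\,Z^-(D)}{Z^+(\Lambda_x)}\le e^{-2\beta|\partial D|+a^-(D)-a^+(D)}\le e^{-\beta|\partial D|}.$$
The minus case is the same.

*Step 2: if $P^\pm_{\Lambda_x}$ satisfy the Peierls bound, then $(a_x^+-a_x^-)f_x\ge0$.*

With $p^s=P^s_{\Lambda_x}(\sigma_x=s)$ we have
$$a_x^+-a_x^-=2f_x-\log(p^+/p^-).$$
Both $p^\pm$ are close to $1$, so the claim is immediate unless $f_x$ is small. To cover all cases we use duplicated variables, as in [Le].

Take $\sigma\sim P^+_{\Lambda_x}$ and $-\sigma'\sim P^-_{\Lambda_x}$ independent, and put $\tau=(\sigma-\sigma')/2$. Then $p^+-p^-=E\tau_x$. Let $J$ be the component of $x$ in $\{\tau\ne0\}$, empty if $\tau_x=0$. It is covered by the droplets of $\sigma$ and $\sigma'$. So for large $\beta$, Lemma 3.2 gives $E|J|\le\frac12$ and $p^\pm\ge\frac12$.

Given $\sigma+\sigma'$, the spins $\tau$ on $J$ form an Ising model with free boundary, coupling $2\beta$ and fields $2f$. Raising all these fields to $2f_+$ and then pairing $\tau$ with $-\tau$ shows that
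$$E(\tau_x\mid\sigma+\sigma')\le\tanh(2f_+|J|)\le 2f_+|J|.$$
Likewise this conditional mean is at least $2f_-|J|$. Thus $f_-\le p^+-p^-\le f_+$, and so $2f_-\le\log(p^+/p^-)\le2f_+$. This proves the claim.

*Step 3: choice of the field.*

At least $d$ neighbours of $x$ lie outside $\Lambda_x$, so $p^s\ge e^{sf_x}/(2\cosh f_x)$. Hence $sf_x\le a^s_x\le\log(2\cosh f_x)$. For $\beta\ge10$ it follows that
$$|a_x^+-a_x^-|\le2|f_x|+1\le\beta/2 .$$
Go through $\Lambda$ in order, starting with imbalance $0$. Choose $f_x=f_-$ if the current imbalance is non-negative, and $f_x=f_+$ otherwise. (This is the feedback rule of sigma-delta quantization.)

Suppose that all earlier imbalances lie in $[-\beta/2,\beta/2]$. Then $|I_x|\le\beta$, so Steps 1 and 2 apply. The new increment therefore opposes the current imbalance and has size at most $\beta/2$. So $|I_x|\le\beta/2$, and the induction continues. Step 1 at the last site finishes the proof. ∎

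*Proof of Theorem 5.2.* For finite $\Gamma\ni0$, the law of $\sigma$ given $\eta$ on $\Gamma$ is the Ising plus state with fields $f_x$ on $\Gamma$ and $h$ elsewhere. Let $m_\Gamma(\eta)$ be its magnetization at $0$. We have
$$E\Big(\frac{d\nu_t^0}{d\nu_t}\,\Big|\,\eta_\Gamma\Big)=E\Big(\frac{p_t(\sigma_0,-\eta_0)}{p_t(\sigma_0,\eta_0)}\,\Big|\,\eta_\Gamma\Big).$$
For each value of $\eta_0$, the right side is a fixed non-constant affine function of $m_\Gamma$. By martingale convergence and translation invariance, $\nu_t$ is Gibbs if and only if $m_\Gamma$ converges uniformly as $\Gamma\uparrow\mathbb Z^d$.

(a) Let $g(y)=\operatorname{Cov}(\sigma_0,\sigma_y)$ in the plus state with constant field $f_-$. In finite volume, the sum of these covariances is the derivative of the magnetization with respect to a constant field. By GHS this derivative is non-increasing on $[0,f_-]$, and its integral is at most $1$. Fatou's lemma gives $\sum_yg(y)\le1/f_-$.

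By GHS again, $g$ bounds the covariances whenever all fields are at least $f_-$. Interpolating the fields gives, for $\Gamma\subset\Gamma'$,
$$|m_\Gamma-m_{\Gamma'}|\le(f_+-f_-)\sum_{y\notin\Gamma}g(y).$$
So $m_\Gamma$ converges uniformly.

(b) We select the phases by monotonicity, as in [FP]. Apply Proposition 5.3 to cubes $\Lambda^k\uparrow\mathbb Z^d$, and let $\eta^*$ be a limit point of the configurations that encode the fields. For the $k$-th field and $n\le k$, FKG and the Peierls bound give
$$P^s_{\Lambda^n}(\sigma_0=s)\ge P^s_{\Lambda^k}(\sigma_0=s)\ge\tfrac34 .$$
So for $\eta^*$ the plus state has magnetization at least $\frac12$ at $0$, and the minus state at most $-\frac12$.

Let $\eta^{n,s}$ equal $\eta^*$ on $\Lambda^n$ and $s$ elsewhere. Its constrained system has a unique Gibbs measure by Lee–Yang, so $m_\Gamma(\eta^{n,s})$ converges to the magnetization of that measure. By FKG this limit is at least $\frac12$ for $s=+$ and at most $-\frac12$ for $s=-$. Both sequences $\eta^{n,\pm}$ tend to $\eta^*$, so $m_\Gamma$ has no continuous limit. ∎

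## 6 High-temperature dynamics

### 6.1 Set-up

As in [EFHR], the dynamics has high temperature when
$$\delta=\sup_{x,\sigma}|c_x(\sigma)-1|$$
is small. It is *symmetric* if $c_x(-\sigma)=c_x(\sigma)$. Symmetry is assumed throughout Section 6 of [EFHR]. We need it only for Theorem 6.3(3).

### 6.2 The two-layer interaction

**Proposition 6.1.** *For $\delta\le\delta_0(d,R)$ and $t>0$, there are translation-invariant interactions $U(\eta)$ and $W(\sigma,\eta)$ with*
$$\|U\|\le C\delta,\qquad\|W\|\le C\delta\,e^{-t}\coth2t,$$
*such that $\Psi=K_t\sum_x\sigma_x\eta_x+U+W$ has the following properties.*

1. *For every $\sigma$, the law at time $t$ started from $\sigma$ is Gibbs for $\Psi(\sigma,\cdot)$.*
2. *If $\nu$ is Gibbs for $\Phi$, then the two-layer law is Gibbs for $\Phi+\Psi$.*
3. *For symmetric rates, $\Psi$ is invariant under $(\sigma,\eta)\mapsto(-\sigma,-\eta)$.*

*Proof.* We repeat the argument of Section 4. The damping that came from the shrinking weight now comes from the independent flips.

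Work on a large torus. Use rates $1$ up to a small time $t_*>0$ and rates $c_x$ afterwards, and let $p_t(\sigma,\eta)$ be the resulting kernel. With $\theta=e^{-2t}$, define $w$ by
$$p_t(\sigma,\eta)=e^{w_t(\sigma,\eta)}\prod_x\tfrac12(1+\theta\sigma_x\eta_x).$$
Then $w_{t_*}=0$. Let $\nabla_x$ act on $\eta$, and put
$$\varphi_x=\eta_x-\theta\sigma_x,\qquad r_x=\frac{1-\theta\sigma_x\eta_x}{1+\theta\sigma_x\eta_x}=\coth(2t)\,\frac{\varphi_x^2}{1+\theta^2}.$$
For $t\geq t_*$ the forward equation becomes
$$\partial_tw=\sum_xr_x\nabla_xw+\coth(2t)\sum_xF_x,$$
where
$$F_x=\frac{\varphi_x^2}{1+\theta^2}\Big(c_x(\eta^x)e^{\nabla_xw}-1-\nabla_xw\Big)-\tanh(2t)\,\big(c_x(\eta)-1\big).$$

A direct computation gives $(\partial_t-r_x\nabla_x)\varphi_x=2\coth(2t)\varphi_x$. So the linear part is diagonal in the basis $\varphi_A\chi_B(\sigma)$, where $\varphi_A=\prod_{x\in A}\varphi_x$. The coefficients in this basis satisfy
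$$\partial_t\big(w[A,B]\big)=\coth(2t)\Big(-2|A|\,w[A,B]+\sum_xF_x[A,B]\Big). \tag{6.1}$$

Define $\bar F$, $F^\sharp$ and $\|\cdot\|_*$ as in Section 4, now with pairs $(A,B)$, the diameter of $A\cup B\cup\{0\}$, times $t\in[t_*,T]$, and weights
$$\omega_t(A,B)=3^{|A|}e^{t\,\mathbf 1\{B\ne\emptyset\}} .$$
The norm is again submultiplicative. Indeed, $\varphi_x^2=1-\theta^2-2\theta\sigma_x\varphi_x$, with $\theta e^t\le1$ and $1+2\cdot3\le3^2$. The family $\eta_x=\varphi_x+\theta\sigma_x$ has norm at most $4$. So $c_x(\eta)-1$ and $c_x(\eta^x)-1$ have norm at most $C\delta$.

For $A\neq\emptyset$, (6.1) damps $\omega_tw[A,B]$ at rate at least $2|A|\coth2t-1\ge|A|\coth2t$. Hence
$$\omega_t(A,B)\,\big|w_t[A,B]\big|\le F^\sharp(A,B)/|A| . \tag{6.2}$$
Now $\nabla_x\varphi_A=-2\eta_x\varphi_{A\setminus x}$ for $x\in A$. The counting in (4.3) therefore gives
$$\|\nabla w\|_*\le3\|F\|_*\le C\big(\delta+\|\nabla w\|_*^2\big)\qquad\text{as long as }\|\nabla w\|_*\le1 .$$
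The left side is continuous in $T$ and vanishes at $T=t_*$. For small $\delta$ we conclude that $\|F\|_*\le C\delta$, with $T=\infty$.

It remains to treat $A=\emptyset\neq B$. The finite chain forgets its starting point, so $w_t[\emptyset,B]\to0$ as $t\to\infty$. Integrating (6.1) from $t$ to $\infty$ gives
$$\big|w_t[\emptyset,B]\big|\le e^{-t}\coth(2t)\,F^\sharp(\emptyset,B). \tag{6.3}$$

For $X\neq\emptyset$ set
$$U_X=w[X,\emptyset]\chi_X(\eta),\qquad W_X=\sum_{A\cup B=X}w[A,B]\varphi_A\chi_B(\sigma)-U_X.$$
The stated bounds follow from (6.2) and (6.3), because $|\varphi_A|\le2^{|A|}$, $|\varphi_A-\chi_A(\eta)|\le\theta2^{|A|}$ and $|X|\le Ce^{\operatorname{diam}X}$. Both interactions inherit the symmetries of the rates.

Finally, let $t_*\downarrow0$ and let the torus grow, along a subsequence on which every $U_X$ and $W_X$ converges. The ratios $p_t(\sigma,\eta^x)/p_t(\sigma,\eta)$ and $p_t(\sigma^x,\eta)/p_t(\sigma,\eta)$ converge uniformly to the corresponding Boltzmann factors of $\Psi$. As in Lemma 3.1(a), these factors are the corresponding densities for the infinite-volume kernel. The first gives item 1. The two together, integrated over $\nu$, give item 2. ∎

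### 6.3 High-temperature initial measure

**Theorem 6.2.** *If $\Phi$ satisfies (2.1) and $\delta$ is small enough, then $\nu_t$ is Gibbs for all $t$.*

*Proof.* Theorem 4.1 covers $t\le t_0$, with $t_0$ independent of $\delta\le1$. For $t\ge t_0$ we have $\|W\|\le C\delta\coth2t_0$. So for small $\delta$ every constrained system satisfies (2.1), and Lemma 3.1(b) applies. ∎

### 6.4 Low-temperature initial measure

**Theorem 6.3.** *Let $d\ge2$ and $\nu=\nu_{\beta,h}$. There are $\beta_0$ and $\delta_0>0$, depending only on $d$ and $R$, such that for $\beta\ge\beta_0$ and $\delta\le\delta_0$:*

1. *$\nu_t$ is Gibbs for small $t$.*
2. *If $h>0$, then $\nu_t$ is Gibbs for all large $t$.*
3. *If $h=0$ and the rates are symmetric, then $\nu_t$ is non-Gibbs whenever $K_t\le2$, hence for all large $t$.*
4. *If $0\le h\le\frac12$, then $\nu_t$ is non-Gibbs on the time interval where $1\le K_t\le2$.*

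Item 1 is Theorem 4.1. From now on $K_t\le2$, so that $\|U\|,\|W\|\le C\delta$. Adding the constant $\sup|W_X|$ to each $W_X$, we may assume $W_X\ge0$.

Let $D^\circ$ be the set of sites of $D$ not adjacent to $D^c$. It is solid if $D$ is. For finite $D$,
$$\sum_{x\in D}e^{-\operatorname{dist}(x,D^c)}\le C|\partial D| . \tag{6.4}$$
In particular, the terms of $\Psi$ that meet $D$ and come within distance $2$ of $D^c$ have total size at most $C|\partial D|$.

Fix $\eta$ and put $f_x=h+K_t\eta_x$. Redefine $Z^s(V)$ and $P_V^s$ by adding $\sum_{X\subset V}W_X$ to the exponent in (5.1). They depend only on $\eta$ in $V$. For $V=\mathbb Z^d$, let $P^s_V$ stand for any Gibbs measure of the constrained system.

Following [ES], given $\sigma$, declare the finite sets $X\subset V$ *open* independently with probabilities $1-e^{-W_X}$. Call $x$ *clean* if $\sigma_x=s$ and no open set contains $x$. Then (5.2) becomes
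$$a^s(x,V)=sf_x-\log P_V^s(x\text{ is clean}). \tag{6.5}$$

The next lemma takes the place of FKG. Its proof is the exchange argument of disagreement percolation [vdB, GHM].

**Lemma 6.4.** *Given $\varepsilon\in(0,\frac12)$, let $\beta$ be large and $\delta$ small. Suppose that under each of $P^s_V$ and $P^s_{V'}$, the sites with spin $-s$ can be covered by a random family obeying (3.1). Then each site is clean with probability at least $1-\varepsilon$. Moreover, for any event $E$ determined by the spins and the clean sites in a finite set $S$,*
$$|P^s_V(E)-P^s_{V'}(E)|\le\sum_{x\in S}e^{-\operatorname{dist}(x,V\triangle V')} .$$

*Proof.* Sample the two systems independently. Form the clusters $\mathcal C_x$ of the family consisting of the open sets and the single sites with spin $-s$, taken from both copies.

The open sets of each copy can be realized within a Bernoulli family, independent of the spins, that contains $X$ with probability $\sup W_X$. So our family is covered by a union of four independent sparse families. By Lemma 3.2,
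$$E\sum_{y\in\mathcal C_x}e^{|y-x|}\le\varepsilon .$$
This gives the first claim, and shows that $\mathcal C=\bigcup_{x\in S}\mathcal C_x$ is finite.

In both copies, the outer neighbours of $\mathcal C$ have spin $s$, and no open set meets both $\mathcal C$ and its complement. For a fixed finite set avoiding $V\triangle V'$, these two conditions give both copies the same conditional law inside it. So on the event $\mathcal C\cap(V\triangle V')=\emptyset$, exchanging the spins and open sets inside $\mathcal C$ preserves $\mathcal C$ and the product measure. It also exchanges the occurrence of $E$ in the two copies. The complementary event has probability at most the stated sum. ∎

#### Proof of item 2

Take $t$ so large that $K_t+\|W\|\le h/2$. By Holley's inequality, the constrained system in a cube, with any boundary condition, dominates the Ising model with field $h/2$ and minus boundary condition. By Lee–Yang, every constrained Gibbs measure then dominates $\nu_{\beta,h/2}$, and hence $\nu_{\beta,0}$.

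Its minus sites can therefore be covered by the droplets of a sample of $\nu_{\beta,0}$. Lemma 6.4 with $V=V'=\mathbb Z^d$ shows that any two constrained Gibbs measures coincide. Apply Lemma 3.1(b). ∎

#### Proof of item 3

We use two textbook results.

* **Variational principle** [Ge, Theorem 15.37]. Let $\mu,\mu'$ be translation invariant, and let $\mu$ be consistent with a quasilocal specification $\gamma$. If $\mu'$ has zero relative entropy density with respect to $\mu$, then $\mu'$ is consistent with $\gamma$.
* **Perturbation of generators** [EN, Theorem III.2.10]. If $L_0$ generates an analytic semigroup, then so does $L_0+L_1$ whenever $\|L_1f\|\le\alpha\|L_0f\|$ on the domain of $L_0$. Here $\alpha>0$ depends only on $L_0$.

*Step 1: the map $\lambda\mapsto\lambda S(t)$ is injective on probability measures.*

As in [HS], work with absolutely convergent series $\sum_Af[A]\chi_A$, with the $\ell^1$ norm. The independent generator $L_0\chi_A=-2|A|\chi_A$ generates an analytic semigroup on this space. Since
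$$(L-L_0)\chi_A=-2\sum_{x\in A}(c_x-1)\chi_A,$$
we have $\|(L-L_0)f\|\le C\delta\|L_0f\|$. So $L$ generates an analytic semigroup too. It agrees with $S(t)$, because its generator is a restriction of the Feller generator.

If $\lambda S(t)=\lambda'S(t)$, then $t'\mapsto(\lambda-\lambda')S(t')\chi_A$ is analytic on $(0,\infty)$ and vanishes for $t'\ge t$. So it vanishes identically, and letting $t'\downarrow0$ gives $\lambda=\lambda'$.

*Step 2: an alternating annulus preserves both phases.*

Let $\nu^\pm$ be the two zero-field phases, and let $\eta^a_x=(-1)^{x_1+\dots+x_d}$. For cubes $B\subset\Lambda$, let $Q^s_{B,\Lambda}$ be the two-layer law started from $\nu^s$ and conditioned on $\eta=\eta^a$ in $O=\Lambda\setminus B$. We claim that
$$Q^s_{B,\Lambda}(\sigma_0=s)\ge\tfrac34 . \tag{6.6}$$

Take $s=+$; the other case is the same. The conditioning has positive probability, so finite droplets still cover the minus sites. We erase a droplet $D$ by Dobrushin's shift [Do]. Fix a unit vector $e$, and proceed as follows:

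* at each $y\in D^\circ+e\subset D$, put $-(\sigma,\eta)_{y-e}$;
* on the rest of $D$, put $(+,+)$;
* restore $\eta=\eta^a$ on $O\cap D$.

Since $\eta^a_y=-\eta^a_{y-e}$, the last operation affects $y\in D^\circ+e$ only if $y\in O$ and $y-e\notin O$. There are at most two such sites on each line parallel to $e$, hence at most $|\partial D|$ in $D$.

The map is thus at most $4^{|\partial D|}$-to-one. It removes exactly $|\partial D|$ edges with unequal spins. By (6.4) and the symmetries of $\Psi$, it changes the other terms by at most $C|\partial D|$. So $D$ is a droplet with probability at most $e^{-(2\beta-C)|\partial D|}$. Summing over $D\ni0$ gives (6.6).

*Step 3: conclusion.*

Suppose that $\nu_t^+$ is Gibbs, with continuous specification $\gamma$. The two-layer laws started from $\nu^\pm$ are Gibbs for the same interaction, so their marginals on a cube $\Lambda$ agree up to factors $e^{O(|\partial\Lambda|)}$. The same then holds for $\nu_t^\pm$. By the variational principle, $\nu_t^-$ is consistent with $\gamma$.

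Hence, as $\Lambda\uparrow\mathbb Z^d$, the law of $\eta$ in $B$ under either $Q^\pm_{B,\Lambda}$ tends to $\gamma_B(\cdot\mid\eta^a)$. Let $B\uparrow\mathbb Z^d$, with $\Lambda$ growing fast enough. We obtain limit points $Q^\pm$ with the same $\eta$-marginal. By (6.6), their $\sigma$-marginals $\lambda^\pm$ differ.

Both $Q^\pm$ are Gibbs for $\Phi+\Psi$. Since $\Psi(\sigma,\cdot)$ satisfies (2.1), Proposition 6.1(1) identifies their conditional law of $\eta$ given $\sigma$ as the transition kernel. So $\lambda^+S(t)=\lambda^-S(t)$, contradicting Step 1. ∎

#### Proof of item 4

Write $K=K_t$. Now $f_x$ has the sign of $\eta_x$, and $\frac12\le|f_x|\le\frac52$.

*Step 1: every cube $\Lambda$ carries an $\eta$ for which $P^\pm_\Lambda$ satisfy the Peierls bound.*

Use the notation and the feedback rule of Proposition 5.3. We prove by induction on $x$ that $|I_x|\le6$, and that $P_V^\pm$ satisfy the Peierls bound for all solid $V\subset\Lambda_x$. Assume this for the sites before $x$.

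Let $V\subset\Lambda_x\setminus x$ be solid. For $y\in V$, the sets $V_y$ and $\Lambda_y$ are solid. So (6.5) and Lemma 6.4 give
$$|a^s(y,V_y)-a^s_y|\le2e^{-\operatorname{dist}(y,V^c)}.$$
Summing with (6.4), we obtain $|\log Z^s(V)-a^s(V)|\le C|\partial V|$, which replaces (5.3). By (5.4),
$$\big|\log Z^+(V)-\log Z^-(V)\big|\le C|\partial V| . \tag{6.7}$$

Next, let $D$ be a possible droplet in a solid subset of $\Lambda_x$. Then $x\notin D^\circ$, so (6.7) applies to $D^\circ$. Condition on the spins outside $D$, with value $s$ on its outer neighbours. The probability that $\sigma=-s$ on $D\setminus D^\circ$ is at most
$$e^{-(2\beta-C)|\partial D|}\,\frac{Z^{-s}(D^\circ)}{Z^s(D^\circ)}\le e^{-\beta|\partial D|}.$$
Distinct droplets are non-adjacent, so successive conditioning gives (3.1).

Finally, (6.5) and Lemma 6.4 give $|a_x^+-a_x^--2f_x|<1$. The increment of the imbalance thus has the sign of $\eta_x$ and size at most $6$. So $|I_x|\le6$, which completes the induction.

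*Step 2: if $\nu_t$ is Gibbs, then flipping one spin of $\eta$ gains, on average, almost the largest possible factor $e^{2K}$.*

Fix $\varepsilon=1/100$, and take $\beta$ large and $\delta$ small accordingly. Let $G(\xi)$ be the logarithm of the $\nu_t$-probability of seeing $\xi$ on $\Lambda$. Below, the constants in $O(|\partial\Lambda|)$ may depend on the model and on $t$, but not on $\Lambda$ or the configuration. By the two-layer DLR equations, for either sign $s$,
$$G(\xi)=\log Z^s(\Lambda;\xi)+\sum_{X\subset\Lambda}U_X(\xi)+\text{const}+O(|\partial\Lambda|).$$

Suppose that $\eta=-s$ on $S\subset\Lambda$. Flipping $\eta$ on $S$ adds at least $2Ks\sum_{x\in S}\sigma_x-C\delta|S|$ to the exponent. Jensen's inequality under $P^s_\Lambda$ and Step 1 give
$$G(\eta^S)-G(\eta)\ge(2K-\varepsilon)|S|-O(|\partial\Lambda|). \tag{6.8}$$

Assume that $\nu_t$ is Gibbs. Then $e^{\nabla_xG}$ is a conditional expectation of the positive continuous function $d\nu_t^x/d\nu_t$. By translation invariance there is an $\ell$, independent of $\Lambda$, with the following property. If $\operatorname{dist}(x,\Lambda^c)\ge\ell$, then changes at distance at least $\ell$ from $x$ alter $\nabla_xG$ by at most $\varepsilon$.

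Split these sites $x$ into $2\ell^d$ classes $S$, according to $\eta_x$ and $x\bmod\ell$. For each class, flip its sites one at a time and use (6.8). Summing over the classes gives
$$\sum_{x\in\Lambda}\nabla_xG(\eta)\ge(2K-2\varepsilon)|\Lambda|-O(|\partial\Lambda|). \tag{6.9}$$

*Step 3: this forces the spins at time $0$ to oppose their fields, which is impossible.*

Let $Q$ be the two-layer law conditioned on $\eta$ in $\Lambda$, and let $q_x=Q(\sigma_x=\eta_x)$. Since $e^{-4K}\le\frac12$,
$$e^{\nabla_xG(\eta)}\le e^{\varepsilon}E_Q\,e^{-2K\sigma_x\eta_x}\le e^{2K+\varepsilon-q_x/2}.$$
With (6.9) this gives $\sum_xq_x\le6\varepsilon|\Lambda|+O(|\partial\Lambda|)$. Therefore
$$E_Q\sum_{x\in\Lambda}f_x\sigma_x=\sum_{x\in\Lambda}|f_x|(2q_x-1)\le\big(30\varepsilon-\tfrac12\big)|\Lambda|+O(|\partial\Lambda|).$$

On the other hand, the density for flipping all $\sigma$-spins in $\Lambda$ has $Q$-mean $1$, and its logarithm is at least $-2\sum_{x\in\Lambda}f_x\sigma_x-C\delta|\Lambda|-O(|\partial\Lambda|)$. By Jensen's inequality,
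$$E_Q\sum_{x\in\Lambda}f_x\sigma_x\ge-\varepsilon|\Lambda|-O(|\partial\Lambda|).$$
The last two displays contradict each other for large $\Lambda$. ∎

## 7 Discussion

### 7.1 The role of the dimension

A randomly chosen configuration cancels the field $h$ only on average. Its fluctuations in a region $D$ are of order $|D|^{1/2}$, and in $d=2$ they compete with $|\partial D|$. The feedback rule keeps the error bounded on every row segment. The error in any region is then of boundary order, by (5.4). This is why no multiscale analysis is needed, and why $d=2$ is included.

### 7.2 Open problems

For unbiased independent flips and $0<h<\beta/10$, Theorem 5.2 shows that the recovery is sharp and occurs at
$$t_1=\tfrac12\log\coth h .$$
Sharpness of the transitions is listed as unproved in [ERV]. The arguments above do not decide whether the first loss of Gibbsianness is sharp. For low-temperature dynamics they give nothing beyond Theorem 4.1.
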